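\documentclass{amsart}
\usepackage{amssymb,tikz}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbf E}
\renewcommand{\P}{\mathbf P}
\newcommand{\Poi}{\operatorname{Poi}}
\newcommand{\Bin}{\operatorname{Bin}}

\begin{document}
\title[Collisions in discrete and continuous time]{Collisions of random walks in discrete and continuous time.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine whether the infinite collision property of a bounded degree graph depends on the clock of the random walk.
Two discrete time walks collide infinitely often if and only if two constant speed continuous time walks do.
In fact, for any number of walks started at one vertex, the probabilities of a collision in any given set agree up to a constant factor.
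For variable speed walks the equivalence fails in both directions.
This answers a question of Astoquillca and Martinez-Arevalo under either convention for continuous time.
The counterexamples treat excursions into the teeth of a comb as a time change, as in work of Cohn, Iyer, Nolen and Pego.
\end{abstract}
\maketitle

\section{Introduction.}

Two independent random walks on a recurrent graph need not meet infinitely often.
Krishnapur and Peres~\cite{KP} discovered this on the comb lattice, and Liggett~\cite{Lig74} had earlier given examples among symmetric Markov chains.
Collisions have since been studied on many combs, trees and random graphs (see for instance~\cite{CWZ,CC,BPS,HP,DNNS,CSW}).
Much of this work is in discrete time, while the application to the voter model needs continuous time.
Astoquillca and Martinez-Arevalo~\cite[\S2.2]{AM} pose the following open question: \emph{do the discrete and continuous collision properties coincide on every connected graph of bounded degree?}

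Let $G=(V,E)$ be an infinite connected graph with degrees at most $D$, and fix $o\in V$.
The discrete time simple random walk has two standard continuous time versions.
The \emph{constant speed} walk takes its steps at rate $1$.
The \emph{variable speed} walk crosses each incident edge at rate $1$.
All three walks trace paths with the same law, and their mean holding times differ by a factor of at most $D$.

Walks \emph{collide} when they are at the same vertex at the same time, and \emph{collide infinitely often} if this happens at arbitrarily large times.
For each type of walk, $G$ has the \emph{infinite} (respectively \emph{finite}) \emph{collision property} if two independent copies started at $o$ collide infinitely often with probability one (respectively zero).
One of the two always holds, and it does not depend on $o$ (Lemma~\ref{l:01}).
The answer to the question is yes for constant speed and no for variable speed.
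We state these results in Sections~\ref{s:iconst} and~\ref{s:ivar}.

\subsection{Discrete Time and Constant Speed.}\label{s:iconst}

\begin{theorem}\label{t:equiv}
A connected graph of bounded degree has the infinite collision property for the discrete time walk if and only if it has it for the constant speed walk.
\end{theorem}

To our knowledge, agreement between discrete and continuous time was previously known only for classes of graphs on which each property can be decided separately.
For example, Hutchcroft and Peres~\cite{HP} proved the infinite collision property in both discrete and continuous time for recurrent unimodular random graphs with integrable degree.
The Green function criterion of Barlow, Peres and Sousi~\cite{BPS} applies to general graphs, but gives only a sufficient condition.
An example with unbounded degrees in which discrete and continuous time disagree is recalled in~\cite[\S2.2]{AM}.

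We deduce Theorem~\ref{t:equiv} from a quantitative statement that does not require reversibility.
Let $P$ be an irreducible transition matrix on a countable set $V$, and start $k\ge2$ independent copies of the chain at $o$.
For $A\subseteq V$, let $h(A)$ be the probability that at some time all $k$ copies are at the same vertex of $A$.
Let $h_\infty(A)$ be the probability that this happens at arbitrarily large times.
Define $\tilde h(A)$ and $\tilde h_\infty(A)$ in the same way for the continuous time chain with transition matrices $q_t=e^{t(P-I)}$.

\begin{theorem}\label{t:quant}
Suppose $P^2(x,x)\ge\delta>0$ for every $x\in V$.
There is a constant $C$, depending only on $k$ and $\delta$, such that for all $o\in V$ and $A\subseteq V$,
\[
  C^{-1}h(A)\le \tilde h(A)\le Ch(A)
  \qquad\text{and}\qquad
  C^{-1}h_\infty(A)\le \tilde h_\infty(A)\le Ch_\infty(A)\,.
\]
\end{theorem}

Our argument has a loose parallel in the analysis of diffusion on combs by Cohn, Iyer, Nolen and Pego~\cite{CINP}.
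They show that excursions into the teeth affect the motion along the spine only through a time change, which they identify by balancing occupation times against local times.
To prove Theorem~\ref{t:quant} we separate out backtracks $x\to y\to x$, each of which resembles an excursion into a short tooth.
The discrete time chain then becomes a random time change of a ``spine'' chain.
After $n$ steps this hidden clock fluctuates by order $\sqrt n$, just as a Poisson clock does.
We show that, as a result, the expected collision local times at each vertex are comparable in discrete and continuous time (Proposition~\ref{p:green}).
The Martin capacity argument of Benjamini, Pemantle and Peres~\cite{BPP} turns this into a comparison of probabilities.

In the \emph{vertex voter model} on $G$, each vertex copies the opinion of a uniformly chosen neighbor at rate $1$.
A voter model $\eta$ \emph{clusters} if $\P(\eta_t(x)\ne\eta_t(y))\to0$ for all $x,y$ and every initial distribution.

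\begin{corollary}\label{c:voter}
The vertex voter model on a connected graph of bounded degree clusters if and only if the graph has the infinite collision property in discrete time.
\end{corollary}

\begin{remark}[More walks]
The proof of Theorem~\ref{t:equiv} applies to any number of walks.
Thus discrete time results on triple collisions, such as the one in~\cite{CSW}, also hold at constant speed.
\end{remark}

\begin{remark}[Lazy walks]
For every irreducible $P$, the matrix $(I+P)/2$ satisfies the hypothesis of Theorem~\ref{t:quant} with $\delta=1/4$.
Its continuous time chain is that of $P$ run at half speed.
Hence the lazy chain has the finite collision property if and only if the continuous time chain does, with no assumption on degrees.
\end{remark}

\subsection{Variable Speed on Comb-Like Graphs.}\label{s:ivar}

At variable speed the clock depends on the position of the walk.
This is enough to change the answer.

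\begin{theorem}\label{t:counter}
There are connected recurrent graphs $G_1$ and $G_2$ of maximal degree $7$ with the following properties.
\begin{enumerate}
\item $G_1$ has the infinite collision property in discrete time and at constant speed, and the finite collision property at variable speed.
\item $G_2$ has the finite collision property in discrete time and at constant speed, and the infinite collision property at variable speed.
\item If $X,Y$ are independent constant speed walks on $G_1$ started at $o$, and $0<\lambda<1$, then almost surely $X_t\neq Y_{\lambda t}$ for all large $t$.
\end{enumerate}
\end{theorem}

A pair of continuous time walks is a reversible chain on $V\times V$, and its conductances at constant and variable speed agree up to a factor of $D$.
Theorem~\ref{t:counter} therefore shows that comparable Dirichlet forms are not enough to give an equivalence such as Theorem~\ref{t:equiv}.

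The construction uses a local time balance similar to that of~\cite{CINP}: the mean time spent in a tooth is its volume times the mean local time at its base.
The relevant volume is the sum of the degrees at constant speed, and the number of vertices at variable speed.
We build many parallel routes leading to a common meeting place, and line them with teeth.
The teeth on different routes have equal volumes in one sense and unequal volumes in the other.
With one clock the walks arrive together whichever routes they take.
With the other they miss each other unless they take the same route.

Parallel routes with different travel times go back to Aldous's example of a chain without cutoff (see~\cite[Ch.~18]{LevinPeres}).
The use of many dead ends to keep two walks apart comes from~\cite{KP}.

In the \emph{edge voter model}, each vertex copies each of its neighbors at rate $1$.

\begin{corollary}\label{c:voter2}
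On $G_1$ the vertex voter model clusters and the edge voter model does not.
On $G_2$ the edge voter model clusters and the vertex voter model does not.
\end{corollary}

\begin{remark}[Trees]
Our examples rely on cycles.
We do not know whether the constant speed and variable speed properties can differ on a tree of bounded degree.
\end{remark}

\subsection*{Plan of this paper}
Section~\ref{s:basic} collects standard facts about the three walks and derives the two corollaries.
Theorems~\ref{t:equiv} and~\ref{t:quant} are proved in Section~\ref{s:const}, and Theorem~\ref{t:counter} in Section~\ref{s:var}.

\section{The Three Walks.}\label{s:basic}

We treat the two continuous time walks together.
The walk with \emph{speed measure} $\mu$ jumps from $x$ to each neighbor at rate $1/\mu(x)$.
Constant speed corresponds to $\mu=\deg$, and variable speed to $\mu\equiv1$.
We write $q_t(x,y)$ for the transition probabilities.
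Since $\mu(x)q_t(x,y)=\mu(y)q_t(y,x)$ and $1\le\mu\le D$, we have
\begin{equation}\label{e:rev}
  \sum_y q_t(x,y)^2\le D\,q_{2t}(x,x)\,.
\end{equation}
The same bound holds in discrete time.

Let $X,Y$ be independent copies started at $o$, and let $0<\lambda\le1$.
The pair $(X_t,Y_{\lambda t})$ leaves each state at rate at most $2D$.
The strong Markov property thus gives, for $B\subseteq V$ and $T\ge0$,
\begin{equation}\label{e:first}
  \P(X_t=Y_{\lambda t}\in B\text{ for some }t\ge T)
  \le 2D\sum_{x\in B}\int_T^\infty q_t(o,x)\,q_{\lambda t}(o,x)\,dt\,.
\end{equation}

\subsection{The Zero-One Law.}

The following is well known (see~\cite{BPS} for discrete time).

\begin{lemma}\label{l:01}
Start $k\ge2$ independent walks of the same type at $o$.
The probability that they collide infinitely often is $0$ or $1$, and does not depend on $o$.
\end{lemma}

\begin{proof}
If $G$ is transient, then by~\eqref{e:rev} two walks spend a finite expected time together.
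The probability is then $0$, where in continuous time we also use~\eqref{e:first}.

If $G$ is recurrent, let $\xi_i$ be the $k$-tuple of the $i$-th excursions of the walks from $o$, including their holding times.
The $\xi_i$ are independent and identically distributed.
Permuting $\xi_1,\dots,\xi_n$ does not alter any walk after the end of its $n$-th excursion, so the Hewitt--Savage law applies.

Finally, for any $x$, the walks are simultaneously at $x$ at some time with positive probability.
So the answer does not depend on the starting vertex.
\end{proof}

\subsection{Local Times and Teeth.}

We use some standard facts on electrical networks with unit conductances~\cite[Ch.~2]{LyonsPeres}.
Let $U$ be a set of vertices separating $x$ from infinity, and let $\tau_U$ be its hitting time.
Starting from $x$, the expected time spent at $y$ before $\tau_U$ is $\mu(y)\Gamma_U(x,y)$.
The Green function $\Gamma_U$ is symmetric, does not depend on $\mu$, and changes by at most $1$ across an edge.
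It satisfies
\begin{equation}\label{e:green}
  \Gamma_U(x,y)\le\Gamma_U(x,x)=R(x,U)\,,
\end{equation}
where $R$ denotes effective resistance.
On a transient graph the same holds for the total time spent at $y$, with $R(x,\infty)$ in place of $R(x,U)$.

A \emph{tooth} with base $v$ is a connected subgraph $\mathcal T$ joined to the rest of the graph by a single edge, ending at $v\notin\mathcal T$.
If $\mathcal T$ is finite and disjoint from $U\cup\{x\}$, then $\Gamma_U(x,\cdot)$ is constant on $\mathcal T\cup\{v\}$ by the maximum principle.
This gives the local time balance
\begin{equation}\label{e:balance}
  \E^x\int_0^{\tau_U}\mathbf 1_{\{X_t\in\mathcal T\}}\,dt=\mu(\mathcal T)\,\Gamma_U(x,v)\,.
\end{equation}
To control fluctuations we use a consequence of the Markov property,
\begin{equation}\label{e:kac}
  \E^x\tau_U^2\le 2\bigl(\max_y\E^y\tau_U\bigr)^2\,,
\end{equation}
where $y$ ranges over the component of $x$ in $V\setminus U$.

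Next, suppose the graph is transient and contains a path of length $L$ from $u$ to $v$ whose interior vertices have degree $2$.
By~\eqref{e:green}, the walk from $x$ makes on average at most $R(x,\infty)$ steps from $u$ into the path.
After each such step it reaches $v$ before $u$ with probability $1/L$.
Hence
\begin{equation}\label{e:cross}
  \P^x(\text{the path is ever crossed from $u$ to $v$})\le R(x,\infty)/L\,.
\end{equation}

Lastly, on every infinite connected graph with degrees at most $D$,
\begin{equation}\label{e:nash}
  q_t(x,y)\le C_D\,t^{-1/2}\,.
\end{equation}
Indeed, for finitely supported $f$, summing the increments of $f^2$ along an infinite self-avoiding path gives $\|f\|_\infty^2\le2\|\nabla f\|_2\|f\|_2$.
Thus $\|f\|_2^6\le4\|\nabla f\|_2^2\|f\|_1^4$, and this Nash inequality implies~\eqref{e:nash} by~\cite[Theorem~2.1]{CKS}.

\subsection{Voter Models (Corollaries~\ref{c:voter} and~\ref{c:voter2}).}

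\begin{proof}[Proof of Corollaries~\ref{c:voter} and~\ref{c:voter2}]
The vertex and edge models are dual to coalescing walks of constant and variable speed respectively~\cite[Ch.~V]{Lig85}.
So $\P(\eta_t(x)\ne\eta_t(y))$ is at most the probability that independent walks from $x$ and $y$ have not met by time $t$.
It equals half of that probability when the initial opinions are independent fair bits.
Thus the model clusters if and only if the walks meet almost surely from every starting pair.

By the Markov property, this condition implies the infinite collision property.
The converse holds because two walks started at $o$ occupy any given pair of vertices at time $1$ with positive probability.
Theorems~\ref{t:equiv} and~\ref{t:counter} now give the corollaries.
\end{proof}

\section{Constant Speed (Theorems~\ref{t:equiv} and~\ref{t:quant}).}\label{s:const}

In this section $P$ is as in Theorem~\ref{t:quant}, $q_t=e^{t(P-I)}$, and the positive constants $c,C$ depend only on $k$ and $\delta$.
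If $k$ copies start at $x$, the expected time they spend together at $y$ is
\[
  g(x,y)=\sum_{n\ge0}P^n(x,y)^k
  \qquad\text{or}\qquad
  \tilde g(x,y)=\int_0^\infty q_t(x,y)^k\,dt\,,
\]
according to the clock.
The proof rests on two statements.

\begin{proposition}\label{p:green}
For all $x,y\in V$ we have $\tilde g(x,y)\le g(x,y)\le C\tilde g(x,y)$.
\end{proposition}

\begin{lemma}\label{l:martin}
Let $Z$ and $Z'$ be Markov chains on the same countable set, each in discrete time or in continuous time with bounded rates.
Let $\Gamma(x,y)$ and $\Gamma'(x,y)$ be their expected total times at $y$, starting from $x$.
Suppose that, on $\Delta\times\Delta$ for some set $\Delta$, both are finite and positive and $a\le\Gamma'/\Gamma\le b$.
Then for $o\in\Delta$ and $A\subseteq\Delta$,
\[
  \P^o(Z'\text{ hits }A)\ge\frac{a}{2b}\,\P^o(Z\text{ hits }A)\,.
\]
\end{lemma}

We first show how they imply the theorems.

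\begin{proof}[Proof of Theorem~\ref{t:quant}]
For either clock, the $k$ copies form a Markov chain on $V^k$.
Identify $V$ with the diagonal $\Delta\subseteq V^k$.
The Green functions of the two chains on $\Delta\times\Delta$ are $g$ and $\tilde g$, and all points of $\Delta$ communicate in both chains.

If $g(o,o)=\infty$, then $\tilde g(o,o)=\infty$ by Proposition~\ref{p:green}.
In that case $\Delta$ lies in a recurrent class of each chain, and all four probabilities equal $1$ for nonempty $A$.

Otherwise $g$ and $\tilde g$ are finite and positive.
Proposition~\ref{p:green} and Lemma~\ref{l:martin}, applied in both directions, compare $h$ and $\tilde h$.
Each point of $\Delta$ is now visited only during a bounded set of times, and only finitely many points are visited in bounded time.
So if finite sets $F_n$ increase to $V$, then $h_\infty(A)=\lim_n h(A\setminus F_n)$, and likewise for $\tilde h_\infty$.
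This gives the second comparison.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:equiv}]
For the simple random walk,
\[
  P^2(x,x)=\sum_{y\sim x}\frac1{\deg(x)\deg(y)}\ge\frac1D\,.
\]
By Theorem~\ref{t:quant}, $h_\infty(V)$ and $\tilde h_\infty(V)$ are both zero or both positive.
By Lemma~\ref{l:01} they are equal.
\end{proof}

\subsection{Collision Local Times (Proposition~\ref{p:green}).}

Write $\Poi_t(n)=e^{-t}t^n/n!$.
By Stirling's formula, $\Poi_t(n)$ is within a constant factor of $(n+1)^{-1/2}e^{-\phi}$, where $\phi=n\log(n/t)-n+t$ and $0\log0=0$.
The inequality $\log u\le u-1$, used with $u=\sqrt{t/n}$ and with $u=n/t$, shows that $(\sqrt n-\sqrt t)^2\le\phi\le(n-t)^2/t$.
Therefore, for $n\ge0$ and $t>0$,
\begin{equation}\label{e:poi}
  \frac{c}{\sqrt{n+1}}\,e^{-(n-t)^2/t}\le\Poi_t(n)\le\frac{C}{\sqrt{n+1}}\,e^{-(\sqrt n-\sqrt t)^2}\,.
\end{equation}
Considering $n\ge t/4$ and $n<t/4$ separately, we also get $\Poi_t(n)\le Ct^{-1/2}$.

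\begin{proof}[Proof of Proposition~\ref{p:green}]
We have $q_t=\sum_n\Poi_t(n)P^n$ and $\int_0^\infty\Poi_t(n)\,dt=1$.
Jensen's inequality thus gives $\tilde g\le g$.

For the other bound we separate out the backtracks.
We may assume $\delta\le1/2$.
Put $\theta=1-\delta$ and write
\[
  P^2=\delta I+\theta Q\,.
\]
By hypothesis $Q$ is a transition matrix; it plays the role of the motion along the spine.
Fix $x,y$ and a parity $r\in\{0,1\}$.
Set $a_j=(P^rQ^j)(x,y)\ge0$ and $b_m=P^{2m+r}(x,y)$.
Then
\begin{equation}\label{e:clock}
  b_m=\sum_j\Bin_m(j)\,a_j\,,
  \qquad\text{where}\quad \Bin_m(j)=\binom mj\theta^j\delta^{m-j}\,.
\end{equation}
It suffices to prove $\sum_m b_m^k\le C\tilde g(x,y)$ for each $r$.

We group the spine times into blocks whose length matches the fluctuation of the clock.
For $i\ge1$ let
\[
  I_i=\{j:(i-1)^2\le j<i^2\}\,,
  \qquad
  \bar a_i=\frac1i\sum_{j\in I_i}a_j\,.
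\]
The proposition follows from the two inequalities
\begin{equation}\label{e:blocks}
  \sum_m b_m^k\le C\sum_i i\,\bar a_i^k
  \qquad\text{and}\qquad
  \sum_i i\,\bar a_i^k\le C\tilde g(x,y)\,.
\end{equation}

To prove the first, note that for $m\ge1$ and $0\le j\le m$,
\[
  \Bin_m(j)=\Poi_{\theta m}(j)\,\frac{\Poi_{\delta m}(m-j)}{\Poi_m(m)}\le C\Poi_{\theta m}(j)\,.
\]
If $j\in I_i$, then $j+1\ge i^2/2$ and $|\sqrt j-i|\le1$.
Hence~\eqref{e:poi} gives
\[
  \Bin_m(j)\le\frac Ci\,\kappa(m,i)\,,
  \qquad\text{where}\quad
  \kappa(m,i)=e^{-(i-\sqrt{\theta m})^2/2}\,.
\]
This bound also holds for $m=0$.
By~\eqref{e:clock} we get $b_m\le C\sum_i\kappa(m,i)\bar a_i$.
Since $\sum_i\kappa(m,i)\le C$, H\"older's inequality yields
\[
  b_m^k\le C\sum_i\kappa(m,i)\,\bar a_i^k\,.
\]
For each integer $l\ge0$, at most $C(l+1)$ values of $m$ satisfy $l\le\sqrt{\theta m}<l+1$.
Thus $\sum_m\kappa(m,i)\le Ci$, and summing over $m$ gives the first inequality in~\eqref{e:blocks}.

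For the second, fix $j\in I_i$ and a time $t$ with
\begin{equation}\label{e:window}
  2i^2/\theta\le t<2(i+1)^2/\theta\,.
\end{equation}
In independent trials with success probability $\theta$, the number of trials preceding the $(j+1)$-th success has law $m\mapsto\theta\Bin_m(j)$.
Its mean is $(j+1)/\theta-1$, which is within $4i$ of $i^2/\theta$.
Its variance is $(j+1)\delta/\theta^2\le2i^2$.
Chebyshev's inequality gives
\[
  \sum_{m\,:\,|m-i^2/\theta|\le6i}\Bin_m(j)\ge\frac12\,.
\]
For these $m$ we have $|2m+r-t|\le25i$ and $2m+r+1\le Ci^2$.
As $t\ge2i^2$, the lower bound in~\eqref{e:poi} shows that $\Poi_t(2m+r)\ge c/i$.
Every $a_j$ is nonnegative, so we may discard the other blocks and obtain
\[
  q_t(x,y)\ge\sum_{j\in I_i}a_j\sum_m\Poi_t(2m+r)\Bin_m(j)\ge c\,\bar a_i\,.
\]
The intervals~\eqref{e:window} are disjoint, and the $i$-th has length at least $i$.
Integrating the $k$-th power over them completes the proof of~\eqref{e:blocks}.
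\end{proof}

\subsection{Hitting Probabilities (Lemma~\ref{l:martin}).}

In discrete time the lemma follows from the Martin capacity theorem of~\cite{BPP}.
We repeat their short argument, which covers both clocks.

\begin{proof}[Proof of Lemma~\ref{l:martin}]
Let $\nu(x)$ be the probability that $Z$, started at $o$, hits $A$ and first does so at $x$.
Let $p=\nu(A)$, and assume $p>0$.
The strong Markov property gives
\begin{equation}\label{e:entrance}
  \sum_{x\in A}\nu(x)\Gamma(x,y)=\Gamma(o,y)\qquad\text{for }y\in A\,.
\end{equation}
Let $L(y)$ be the total time $Z'$ spends at $y$, and set $W=\sum_{y\in A}\nu(y)L(y)/\Gamma'(o,y)$.
Then $\E^oW=p$.
Ordering the visits to $x$ and $y$ shows that
\[
  \E^o[L(x)L(y)]\le\Gamma'(o,x)\Gamma'(x,y)+\Gamma'(o,y)\Gamma'(y,x)\,.
\]
Together with~\eqref{e:entrance}, this implies
\[
  \E^oW^2\le2\sum_{x,y\in A}\nu(x)\nu(y)\frac{\Gamma'(x,y)}{\Gamma'(o,y)}
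  \le\frac{2b}a\sum_{x,y\in A}\nu(x)\nu(y)\frac{\Gamma(x,y)}{\Gamma(o,y)}=\frac{2b}a\,p\,.
\]
By the Cauchy--Schwarz inequality, $\P^o(W>0)\ge ap/(2b)$.
\end{proof}

\section{Variable Speed (Theorem~\ref{t:counter}).}\label{s:var}

By Theorem~\ref{t:equiv} we only need to consider the two continuous time walks.
In this section $c$ and $C$ are positive absolute constants, and $d$ is the graph distance.

\subsection{Construction of the Graphs.}

Both graphs consist of a spine with finite teeth attached.
The spine is a chain of finite blocks, and block $n$ runs from a vertex $s_n$ to a vertex $s_{n+1}$, with $s_1=o$.
Each block has parameters $J,K,M,N,\Theta$, whose index $n$ we usually omit.

\subsubsection*{The spine}
Let $J=2^n$ and $K=J^8$, and let $M$ be a power of $2$ with
\[
  M\ge\max\{J^9,\ d(o,s_n)+4\}\,.
\]
Take two binary trees of depth $n$.
The first has root $s_n$ and leaves $x_{j,K+1}$, and the second has root $z_n$ and leaves $x_{j,0}$, where $1\le j\le J$.
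Join $x_{j,K+1}$ to $x_{j,0}$ by a path, called \emph{route} $j$.
It passes through vertices $x_{j,K},\dots,x_{j,1}$ in this order, and its part between $x_{j,i}$ and $x_{j,i-1}$ has length $M^{i+1}$.
Finally, join $z_n$ to $s_{n+1}$ by a path of length $M$ (see Figure~\ref{f:block}).

Put $R_n=d(o,s_{n+1})+4$, and let $N$ be a power of $2$ with
\begin{equation}\label{e:N}
  N\ge J(JK+1)R_n^2\,.
\end{equation}

\begin{figure}[hbt]
\begin{center}
\begin{tikzpicture}[scale=.92]
  \draw (-.8,0)--(0,0) (9,0)--(11.2,0);
  \foreach \y in {-1.5,-.5,.5,1.5}{
    \draw (1.2,\y)--(7.8,\y);
    \foreach \x/\h in {4.8/.3,6.5/.45,7.3/.6}{
      \draw[fill=cyan!15] (\x,\y)--++(-.2,\h)--++(.4,0)--cycle;
    }
  }
  \foreach \s in {-1,1}{
    \draw (0,0)--(.6,\s) (1.2,\s+.5)--(.6,\s)--(1.2,\s-.5);
    \draw (9,0)--(8.4,\s) (7.8,\s+.5)--(8.4,\s)--(7.8,\s-.5);
  }
  \draw[fill=cyan!15] (0,0)--++(-.3,.25)--++(.3,0)--cycle;
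  \draw[fill=cyan!15] (10.6,0)--++(-.45,1.8)--++(.9,0)--cycle;
  \draw (9,0)--(9.35,.6);
  \draw[fill=orange!20] (9,.6) rectangle (9.7,1.3);
  \node at (9.35,.95) {$H_n$};
  \node[below left] at (0,0) {$s_n$};
  \node[below right] at (8.95,0) {$z_n$};
  \node[below] at (10.6,0) {$s_{n+1}$};
  \node[below] at (1.2,-1.5) {$x_{j,K+1}$};
  \node[below] at (4.8,-1.5) {$x_{j,K}$};
  \node[below] at (7.8,-1.5) {$x_{j,0}$};
\end{tikzpicture}
\end{center}
\caption{Block $n$, not to scale. The shaded wedges are brushes, and $H_n$ is the hall.}
\label{f:block}
\end{figure}

\subsubsection*{The teeth}
Let $\Lambda\ge N$ be a power of $2$, and let $\alpha,\beta\ge0$ with $\alpha+\beta\le1$.
A \emph{brush} with parameters $(\Lambda,\alpha,\beta)$ is the following tooth.
Its base is adjacent to the root of a binary tree with $N$ leaves.
From each leaf, a path of length $N$ leads to the root of a binary tree with $\Lambda/N$ leaves.
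Of the $\Lambda$ final leaves, $\lfloor\alpha\Lambda\rfloor$ receive a pendant edge.
Another $\lfloor\beta\Lambda\rfloor$ receive a pendant triangle, which adds two vertices and three edges.
The $N$ final trees, together with these additions, are the \emph{rooms} of the brush.

Up to an error of at most $CN^2$, a brush has
\begin{equation}\label{e:count}
  (2+\alpha+2\beta)\Lambda\ \text{ vertices}
  \qquad\text{and}\qquad
  (2+\alpha+3\beta)\Lambda\ \text{ edges.}
\end{equation}
Set $\beta_j=j/(3J)$.
The only difference between the two constructions is that we take
\[
  \alpha_j=1-3\beta_j\quad\text{for }G_1\,,
  \qquad
  \alpha_j=1-2\beta_j\quad\text{for }G_2\,.
\]
Let $\Theta$ be a large power of $2$, to be chosen later.
It will be the unit of time in block $n$.
We attach the following teeth.
\begin{itemize}
\item At $s_n$, a brush with parameters $(\Theta M^{-K-2},0,0)$.
\item At $x_{j,i}$, for $1\le i\le K$, a brush $\mathcal T_{j,i}$ with parameters $(\Theta M^{-i-1},\alpha_j,\beta_j)$.
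\item At $z_n$, the torus $H_n=(\Z/\ell\Z)^3$ with $\ell=\lceil(J^5\Theta/M)^{1/3}\rceil$. We call it the \emph{hall}.
\end{itemize}
For large $\Theta$ we have
\begin{equation}\label{e:hall}
  J^5\Theta/M\le|H_n|\le8J^5\Theta/M\,.
\end{equation}
We will use the fact that the effective resistance between any two vertices of a three dimensional torus is at most $C$, uniformly in $\ell$ (see~\cite[Ch.~10]{LevinPeres}).

The resulting graph has maximal degree $7$.
It is recurrent, because infinitely many single edges separate $o$ from infinity.

We write $O(1)$ for a quantity that stays bounded as $\Theta_n\to\infty$, with the spine, the numbers $N_l$ and $\Theta_1,\dots,\Theta_{n-1}$ held fixed.
By~\eqref{e:count},
\begin{equation}\label{e:vol}
  \mu(\mathcal T_{j,i})=w_j\,\Theta M^{-i-1}+O(1)\,,
\end{equation}
where $w_j$ is given by the table
\[
\begin{array}{c|cc}
 & \text{constant speed} & \text{variable speed}\\ \hline
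 G_1 & 6 & 3-\beta_j\\
 G_2 & 6+2\beta_j & 3
\end{array}
\]
We call the two cases in which $w_j$ does not depend on $j$ \emph{matched}.
In the two unmatched cases,
\begin{equation}\label{e:gap}
  |w_j-w_{j'}|\ge\frac1{3J}\qquad\text{for }j\ne j'\,.
\end{equation}

\subsubsection*{Auxiliary graphs}
We study block $n$ in the graph $G^{(n)}$ obtained by setting $\Theta_l=\infty$ for all $l>n$.
This means that the rooms of the later blocks are infinite binary trees and their halls are copies of $\Z^3$.
The infinite brush at $s_{n+1}$ has resistance at most $4$ to infinity.
Indeed, the attaching edge, the first tree, the $N$ parallel paths and the rooms each contribute at most $1$.
So $G^{(n)}$ is transient, and
\begin{equation}\label{e:res}
  R(o,\infty)\le R_n\,,
  \qquad
  R(x,\infty)\le CM\quad\text{for }x\in H_n\cup\{x_{1,0},\dots,x_{J,0}\}\,.
\end{equation}

Let $B_n$ consist of blocks $1,\dots,n+1$ and their teeth, except for the rooms and halls of blocks $n$ and $n+1$.
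This set is finite and does not depend on $\Theta_n$.

\subsection{Proof of Theorem~\ref{t:counter}.}

In the next three lemmas, $X$ and $Y$ are independent walks on $G^{(n)}$ started at $o$, with the same speed measure.
Let $j(X)$ be the index of the first vertex among $x_{1,K},\dots,x_{J,K}$ in block $n$ that $X$ visits.
By symmetry it is uniform on $\{1,\dots,J\}$.

\begin{lemma}\label{l:time}
If $\Theta$ is large enough, then with probability at least $1-C/J$, every time $t$ with $X_t\in H_n$ satisfies
\[
  |t-Kw_{j(X)}\Theta|\le3J^6\Theta\,.
\]
\end{lemma}

\begin{lemma}\label{l:inside}
There is $n_0$ such that the following holds in the matched cases.
If $n\ge n_0$ and $\Theta$ is large enough, then with probability at least $c$ the walks collide in $H_n$ before time $10K\Theta$.
\end{lemma}

\begin{lemma}\label{l:outside}
If $T\ge(J|B_n|R_n)^2$ and $0<\lambda\le1$, then, whatever the value of $\Theta$,
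\[
  \P(X_t=Y_{\lambda t}\notin H_n\text{ for some }t\ge T)\le\frac{C}{\lambda J}\,.
\]
\end{lemma}

These lemmas are proved in the remaining subsections.

\begin{proof}[Proof of Theorem~\ref{t:counter}]
We choose $T_1,\Theta_1,T_2,\Theta_2,\dots$ in this order.
Take $T_n\ge(J_n|B_n|R_n)^2$, and for $n\ge2$ also require
\[
  T_n\ge T_{n-1}+10K_{n-1}\Theta_{n-1}\,.
\]
Choose an integer $\rho_n$, increasing in $n$, such that a Poisson variable of mean $7T_n$ is at least $\rho_n$ with probability at most $2^{-n}$.
Then take $\Theta_n$ large enough for Lemma~\ref{l:time}, and for Lemma~\ref{l:inside} if $n\ge n_0$.
Enlarge it so that the rooms and hall of block $n$ agree with their infinite versions up to distance $\rho_n+1$ from their entrances.

Let $G$ be the resulting graph.
It agrees with $G^{(n)}$ up to distance $\rho_{n+1}+1$ from $o$, and all jump rates are at most $7$.
So pairs of walks on $G$ and on $G^{(n)}$ can be coupled to agree until time $T_{n+1}$, except with probability at most $2^{-n}$.

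Consider a matched case.
By Lemma~\ref{l:inside}, the walks on $G$ collide in $H_n$ with probability at least $c-2^{-n}$ for all $n\ge n_0$.
By Fatou's lemma they collide in infinitely many halls with probability at least $c$.
Lemma~\ref{l:01} gives the infinite collision property.

Consider an unmatched case.
On $G^{(n)}$ we have $j(X)\ne j(Y)$ with probability $1-1/J$.
On this event, \eqref{e:gap} shows that the centers of the two time intervals in Lemma~\ref{l:time} are at least $J^7\Theta/3$ apart.
The intervals are therefore disjoint once $J>18$, and a collision in $H_n$ has probability at most $C/J$.
By Lemma~\ref{l:outside} and the coupling, the walks on $G$ collide during $[T_n,T_{n+1}]$ with probability at most $C2^{-n}$.
The Borel--Cantelli lemma gives the finite collision property.
With Theorem~\ref{t:equiv}, this proves (1) and (2).

For (3), apply Lemma~\ref{l:time} with $w_j=6$.
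Except with probability $C/J$, the walk $X_t$ is in $H_n$ only when $t\le(6J^8+3J^6)\Theta$, and $Y_{\lambda t}$ is there only when $t\ge(6J^8-3J^6)\Theta/\lambda$.
For large $n$ these conditions are incompatible.
As in the unmatched case, a collision during $[T_n,T_{n+1}]$ then has probability at most $C2^{-n}/\lambda$, which is summable.
\end{proof}

\subsection{Travel Times (Lemma~\ref{l:time}).}

We first check that the walk leaves a brush quickly.
From any vertex of a brush with $\Lambda$ final leaves, the mean time to reach the base is at most
\begin{equation}\label{e:exit}
  C(\Lambda+N^2)\,.
\end{equation}
Leaving a pendant triangle takes mean time at most $C$.
All remaining edges on the way to the base are cut edges, and the mean time to cross one towards the base is the $\mu$-measure of the part beyond it.
In the first tree these measures decrease geometrically from $C(\Lambda+N^2)$.
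Each of the $N$ edges of the path contributes at most $C(\Lambda/N+N)$.
In the room the measures decrease geometrically from $C\Lambda/N$.
Summing gives~\eqref{e:exit}.

\begin{proof}[Proof of Lemma~\ref{l:time}]
Let $\sigma$ be the hitting time of $\{x_{1,0},\dots,x_{J,0}\}$.
The hall is not visited before $\sigma$.
We claim that, for large $\Theta$,
\begin{equation}\label{e:sigma}
  \P\bigl(|\sigma-Kw_{j(X)}\Theta|\le J^5\Theta\bigr)\ge1-C/J\,.
\end{equation}

Let $\sigma'$ be the hitting time of $\{x_{1,K},\dots,x_{J,K}\}$.
The resistance from $o$ to this set is at most $3M^{K+2}$.
The region it encloses has measure at most $4\Theta M^{-K-2}+O(1)$.
By~\eqref{e:green}, $\E\sigma'\le C\Theta$ for large $\Theta$.

Now condition on $j(X)=j$.
For a walk started at $x_{j,i}$, let $\tau_i$ be the hitting time of $\{x_{j,i-1},x_{j,i+1}\}$.
This walk reaches $x_{j,i-1}$ first with probability $M/(M+1)$.
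The resistance from $x_{j,i}$ to the pair is $M^{i+2}/(M+1)$.
By~\eqref{e:balance} and~\eqref{e:vol},
\[
  \E\tau_i=\frac{M^{i+2}}{M+1}\,\mu(\mathcal T_{j,i})+O(1)=\frac{M}{M+1}\,w_j\Theta+O(1)\,.
\]
From any other starting point between the two vertices, including points of $\mathcal T_{j,i}$, the mean hitting time of the pair is at most $C\Theta$.
This follows from~\eqref{e:green}, \eqref{e:balance} and~\eqref{e:exit}.
Hence $\E\tau_i^2\le C\Theta^2$ by~\eqref{e:kac}.

By the strong Markov property, we can build $X$ after $\sigma'$ from independent walks of this kind, for $i=K,K-1,\dots,1$, until one of them exits backwards.
Except with probability at most $K/M\le1/J$, none does, and then $\sigma=\sigma'+\sum_i\tau_i$.
Since the $\tau_i$ are independent, for large $\Theta$ we have
\[
  \E\Bigl|\sigma'+\sum_{i=1}^K\tau_i-Kw_{j(X)}\Theta\Bigr|
  \le C\Theta+C\sqrt K\,\Theta+\frac{CK\Theta}{M}\le CJ^4\Theta\,.
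\]
Markov's inequality gives~\eqref{e:sigma}.

It remains to bound the time from $\sigma$ to the last visit to $H_n$.
Let $U=\{x_{1,1},\dots,x_{J,1}\}$.
To reach $U$ after $\sigma$, the walk must cross one of $J$ paths of length $M^2$.
By~\eqref{e:cross} and~\eqref{e:res}, this has probability at most $CJ/M\le C/J$.

By~\eqref{e:green}, \eqref{e:hall} and~\eqref{e:res}, the total time spent in $H_n$ has mean at most $CM\mu(H_n)\le CJ^5\Theta$.
So it exceeds $J^6\Theta$ with probability at most $C/J$.

Finally, start the walk at any $x_{j,0}$, stop it on $U$, and delete its sojourns in $H_n$.
The law of the resulting process does not depend on $\Theta$.
If it never hits $U$, then by transience it eventually leaves $z_n$ for good.
So for large $\Theta$, the probability that it avoids $U$ and visits $z_n$ after time $\Theta$ is at most $1/J$.

Outside these exceptional events, all visits to $H_n$ occur in $[\sigma,\sigma+J^6\Theta+\Theta]$.
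Together with~\eqref{e:sigma}, this proves the lemma.
\end{proof}

\subsection{Collisions in the Hall (Lemma~\ref{l:inside}).}

We use the second moment method, in the manner of~\cite{BPS}.

\begin{proof}[Proof of Lemma~\ref{l:inside}]
Let $U'=\{x_{1,1},\dots,x_{J,1},s_{n+1}\}$, and start a walk at some $x_{j,0}$.
Shorting the binary tree at $z_n$ shows that
\[
  R(z_n,U')\ge\Bigl(\frac1M+\frac J{M^2}\Bigr)^{-1}\ge\frac M2\,.
\]
Hence $\Gamma_{U'}(x_{j,0},z_n)\ge M/2-n\ge M/4$.
By~\eqref{e:balance} and~\eqref{e:hall}, $\E\tau_{U'}\ge J^5\Theta/4$.

Every vertex of $H_n$ has resistance at most $CM$ to $U'$.
The mean time spent outside $H_n$ before $\tau_{U'}$ is $O(1)$.
So from any point of the region between the vertices $x_{j,1}$ and $s_{n+1}$, the mean of $\tau_{U'}$ is at most $CJ^5\Theta$.
By~\eqref{e:kac} and the Paley--Zygmund inequality,
\[
  \P^{x_{j,0}}(\tau_{U'}\ge J^5\Theta/8)\ge c\,.
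\]
It follows that the mean time spent in $H_n$ during $[0,J^5\Theta/8]$ is at least $cJ^5\Theta-O(1)$.

Now return to the walk started at $o$.
Let $w$ be the common value of the $w_j$, and put
\[
  I=[(Kw-2J^5)\Theta,\ (Kw+2J^5)\Theta]\subseteq[0,10K\Theta)\,.
\]
For $n\ge n_0$ the event in~\eqref{e:sigma} has probability at least $1/2$.
The strong Markov property at $\sigma$ then gives, for large $\Theta$,
\[
  \int_I\sum_{x\in H_n}q_t(o,x)\,dt\ge cJ^5\Theta\,.
\]
Let $W=\int_I\mathbf 1_{\{X_t=Y_t\in H_n\}}\,dt$.
By the Cauchy--Schwarz inequality and~\eqref{e:hall},
\[
  \E W=\int_I\sum_{x\in H_n}q_t(o,x)^2\,dt\ge\frac{(cJ^5\Theta)^2}{|I|\,|H_n|}\ge cM\,.
\]
By~\eqref{e:rev} and~\eqref{e:res}, two walks started at the same vertex of $H_n$ spend mean time at most $CM$ together.
The Markov property gives $\E W^2\le CM\,\E W$.
Therefore $\P(W>0)\ge(\E W)^2/\E W^2\ge c$.
\end{proof}

\subsection{Collisions Outside the Hall (Lemma~\ref{l:outside}).}

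\begin{proof}[Proof of Lemma~\ref{l:outside}]
To reach a vertex $x_{j,K_{n+1}}$ of block $n+1$, a walk must cross one of $J_{n+1}$ paths of length $M_{n+1}^{K_{n+1}+2}$.
Since $M_{n+1}\ge\max\{R_n,J_{n+1}^9\}$, the bounds~\eqref{e:cross} and~\eqref{e:res} show that this has probability at most $1/J$.
If neither walk does so, every collision outside $H_n$ takes place in $B_n$, in a room of block $n$, or in a room of the brush at $s_{n+1}$.

By~\eqref{e:green} and~\eqref{e:res}, we have $\int_0^\infty q_{\lambda t}(o,x)\,dt\le7R_n/\lambda$ for every $x$.
So~\eqref{e:first} and~\eqref{e:nash} bound the probability of a collision in $B_n$ after time $T$ by
\[
  \frac{C|B_n|R_n}{\lambda\sqrt T}\le\frac C{\lambda J}\,.
\]

Finally, consider a brush with $N$ rooms.
By~\eqref{e:cross}, each walk ever enters a given room with probability at most $R_n/N$.
By independence, the probability that some room of this brush is entered by both walks is at most $R_n^2/N$.
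We sum over the $JK+1$ brushes of block $n$ and the brush at $s_{n+1}$.
By~\eqref{e:N} the total is at most
\[
  \frac{(JK+1)R_n^2}{N_n}+\frac{R_n^2}{N_{n+1}}\le\frac2J\,.
\]
Adding the three estimates proves the lemma.
\end{proof}

\end{document}
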